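\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Jo}{\operatorname{Join}}

\title[An asymptotic ELSV formula for Hirzebruch surfaces]{The double Gromov-Witten invariants of Hirzebruch surfaces satisfy an asymptotic ELSV formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic ELSV formula, in every genus, for the double Gromov-Witten invariants of the Hirzebruch surfaces $\F_k$ with $k\ge1$. It is uniform in the contact orders with the positive section, and its constants are expressed through the solution of $\cos\omega=\omega$. In particular, the numbers of plane curves with high tangency to a line recover all intersection numbers of $\psi$-classes on $\Mbar_{g,n}$. We also prove that these counts of plane curves satisfy no exact formula of the same shape. Our methods combine floor diagrams and a maximum principle.
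\end{abstract}

\maketitle

\section{Introduction}

Let $H_g(\mu)$ be the \emph{Hurwitz number} counting genus $g$ covers of $\mathbb CP^1$ with labeled poles of orders $\mu_1,\dots,\mu_n$ and $l=\sum\mu_i+2g-2+n$ prescribed simple branch points. The ELSV formula \cite{ELSV} states that
\begin{equation}\label{eq:elsv}
H_g(\mu)=l!\,\prod_{i=1}^n\frac{\mu_i^{\mu_i}}{\mu_i!}\int_{\Mbar_{g,n}}\frac{1-\lambda_1+\dots\pm\lambda_g}{\prod_i(1-\mu_i\psi_i)}.
\end{equation}
For large $\mu$ the Hodge classes are negligible. This is how Okounkov and Pandharipande \cite{OP} obtain the Witten-Kontsevich intersection numbers from Hurwitz numbers.

Ardila and Brugall\'e \cite{AB} introduced a 2-dimensional analogue of double Hurwitz numbers, the \emph{double Gromov-Witten invariants} of Hirzebruch surfaces. They proved piecewise polynomiality when the degree $a$ over the base is fixed, and suggested that there might be a 2-dimensional ELSV formula. Piecewise polynomiality was extended to descendants in \cite{CJMR}. Ranganathan and Urundolil Kumaran \cite{RUK} expressed curve counts in toric surfaces through products of logarithmic double ramification cycles. These formulas do not separate the contact orders as \eqref{eq:elsv} does.

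We study the regime $a\to\infty$ in fixed genus. For plane curves without tangency conditions, it was considered by Di Francesco and Itzykson \cite{DI}, and the asymptotics were recently established in all genera by Guo, Tian, and Xu \cite{GTX}. With tangency conditions, the closest work we know is that of Fomin and Mikhalkin \cite{FM}. They found a recursion and a differential equation for rational plane curves meeting a line at a single point.

\bigskip
\noindent\emph{Results.}
Fix $k\ge1$, and let $B_k$ and $E_k$ be disjoint sections of $\F_k$ with self-intersections $k$ and $-k$. An \emph{end} is a symbol $m^+$ or $m^-$, where $m\ge1$ is its \emph{weight}. It stands for a contact of order $m$ at a \emph{prescribed} point ($+$) or at a \emph{free} point ($-$).

Let $\pp=(p_1,\dots,p_n)$, with $p_i=\mu_i^{\sigma_i}$, be a list of ends on $B_k$, of total weight $d=\sum\mu_i$. Let $\qq=(q_1,\dots,q_{\tilde n})$ be a list of ends on $E_k$, of total weight $b$. We require $a=(d-b)/k$ to be an integer. Let $N_g(\pp;\qq)$ be the number of irreducible genus $g$ curves with these labeled ends through
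\[
l=2a+g-1+\#\{\text{free ends}\}
\]
generic points. For $k=1$ and $\qq=\emptyset$, these are the Caporaso-Harris numbers \cite{CH} of irreducible plane curves of degree $d$ with given tangency to a line.

Let $\omega=0.73908\ldots$ be the real solution of $\cos\omega=\omega$, and put
\[
\xi=\Big(\frac2k\,e^{-\sin\omega}\Big)^{2/k},\qquad \theta=\sqrt{k(1+\sin\omega)},\qquad \chi=2g-2+n+\tilde n.
\]

\begin{theorem}\label{th:main}
For each $k\ge1$ there are positive numbers $A(p)$ and $\widetilde A(q)$, indexed by ends, with the following property. Fix $g\ge0$, $n\ge1$, and $\qq$. As $a\to\infty$, uniformly in $\pp$,
\[
N_g(\pp;\qq)=(1+o(1))\;l!\;\frac{k^g}{(2\theta)^{\chi}}\;\prod_{i=1}^nA(p_i)\prod_{j=1}^{\tilde n}\widetilde A(q_j)\int_{\Mbar_{g,n+\tilde n}}\frac1{\prod_{i=1}^n(1-\mu_i\psi_i)}.
\]
Moreover, as $m\to\infty$,
\[
A(m^+)\sim\frac{\xi^{-m}}{\sqrt{2\pi m}},\qquad A(m^-)\sim\frac k2\cdot\frac{\xi^{-m}}{\sqrt{2\pi m}}.
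\]
\end{theorem}

As usual, the integral means $d^{-2}$ if $\chi=-1$ and $d^{-1}$ if $\chi=0$. No relation among the $\mu_i$ is assumed, and some of them may stay bounded. The factor $A(m^\pm)$ plays the role of $m^m/m!\sim e^m/\sqrt{2\pi m}$. For the plane we compute it exactly in Section~\ref{sec:example}.

\begin{corollary}
Let $k=1$ and $\chi=2g-2+n>0$. For positive integers $\mu_1,\dots,\mu_n$ with sum $d$,
\[
\int_{\Mbar_{g,n}}\frac1{\prod_i(1-\mu_i\psi_i)}=\lim_{t\to\infty}\frac{(2\theta)^{\chi}\,\xi^{td}\prod_i\sqrt{2\pi t\mu_i}}{t^{3g-3+n}\,(2td+g-1)!}\;N_g\big((t\mu_1)^+,\dots,(t\mu_n)^+\big).
\]
\end{corollary}

One would like to make Theorem~\ref{th:main} exact by adding higher cohomology classes, and perhaps by allowing finitely many different factors for each end. This is impossible, already for rational plane curves.

\begin{theorem}\label{th:noexact}
Let $k=1$ and $\qq=\emptyset$. Fix two signs $\sigma_1,\sigma_2$ and an end $p_3$. Then the infinite matrix
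\[
\big(N_0(\mu_1^{\sigma_1},\mu_2^{\sigma_2},p_3)/l!\big)_{\mu_1,\mu_2\ge1}
\]
has linearly independent columns. In particular, $N_0(p_1,p_2,p_3)/l!$ is not a finite sum of products $\phi_1(p_1)\phi_2(p_2)\phi_3(p_3)$.
\end{theorem}

Since $\Mbar_{0,3}$ is a point, Theorem~\ref{th:noexact} rules out any ELSV formula for $N_g/l!$ built on a cohomological field theory of finite rank. It also rules out topological recursion on a curve with finitely many simple ramification points.

\bigskip
\noindent\emph{Techniques.}
Floor diagrams give a recursion with non-negative coefficients. We solve it exactly for rational curves with one end, and find a trigonometric analogue of the Lambert curve. For large weights, the recursion switches each end between prescribed and free much faster than it changes the weights. After averaging over these switches, it has the same limit as the cut-and-join equation for Hurwitz numbers. That limit was studied in \cite{KL,CLL}. We justify the averaging by a maximum principle, with correctors in the spirit of Evans's perturbed test functions \cite{Eva}.

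\bigskip
\noindent\emph{Organization.}
Section~\ref{sec:floor} derives the recursion and solves it for one end. Section~\ref{sec:half} contains the analytic tools, and Section~\ref{sec:two} treats rational curves with two ends. The theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:example} works out the case of the plane, and Section~\ref{sec:conclusion} lists what remains open.

\section{Floor diagrams}\label{sec:floor}

\subsection{The recursion}
In the notation of \cite{AB}, $N_g(\pp;\qq)$ is the invariant $N_g^{\alpha,\beta,\widetilde\alpha,\widetilde\beta}(a,b,k)$ multiplied by $\prod_i\beta_i!\,\widetilde\beta_i!$, because we label the free ends.

A \emph{floor diagram} is a connected graph with positive integer edge weights, drawn from left to right. It has $a$ black vertices, some gray vertices, and one white vertex for each end.
\begin{itemize}
\item The prescribed ends on $B_k$ lie at the far left, and those on $E_k$ at the far right. The other vertices are totally ordered between them.
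\item A white vertex has one edge, carrying the weight of its end. This edge goes to a black vertex, on the right for an end on $B_k$ and on the left for an end on $E_k$.
\item A gray vertex has two edges of equal weight, joining it to a black vertex on each side.
\item There are no other edges. At each black vertex, the weight arriving from the left exceeds the weight leaving to the right by $k$.
\end{itemize}
The \emph{multiplicity} is the product of the weights of the edges not incident to a prescribed end. If the first Betti number is $g$, there are $l$ ordered vertices.

\begin{theorem}[{\cite{BM}, \cite[Theorem 3.4]{AB}}]
For $a\ge1$, the number $N_g(\pp;\qq)$ is the sum of the multiplicities of the floor diagrams with ends $\pp,\qq$ and first Betti number $g$.
\end{theorem}

Put $F_g=N_g/l!$. For $a=0$ we set $F_0(m^+;m^-)=F_0(m^-;m^+)=1/m$ and $F_0(m^-;m^-)=1$. All other values with $a\le0$ or $a\notin\mathbb Z$ are zero. Define
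\[
U(x)=\sum_m mF_0(m^-)x^m,\qquad R(x)=\sum_jR_jx^j=x^ke^{U(x)}.
\]
Let $\tau_i$ change the sign of $p_i$, and write $\mu_I=\sum_{i\in I}\mu_i$. The next lemma is a form of the recursion of Caporaso-Harris and Vakil \cite{CH,Vak}.

\begin{lemma}\label{lem:rec}
We have
\begin{multline}\label{eq:rec}
l\,F_g(\pp;\qq)=\sum_{i:\,\sigma_i=-}\mu_iF_g(\tau_i\pp;\qq)\\
+\sum_I\sum_{h\ge0}\frac1{h!}\sum_{j+w_1+\dots+w_h=\mu_I}R_j\,w_1\cdots w_h\sum_\pi\prod_{v\in\pi}F_{g_v}(v).
\end{multline}
Here $I$ is a non-empty set of prescribed ends on $B_k$. We delete them and add $h$ new ends $w_1^-,\dots,w_h^-$ on $B_k$. Then $\pi$ is a partition of all the resulting ends into blocks $v$, with a genus $g_v$ for each block. Each block contains $h_v\ge1$ new ends, $\sum_v(g_v+h_v-1)=g$, and no block of genus $0$ consists of a single end.
\end{lemma}

\begin{proof}
The case $a=0$ is immediate. For $a\ge1$, consider the first ordered vertex. If it is white, it is a free end $p_i$. Making it prescribed divides the multiplicity by $\mu_i$, which gives the first sum.

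Otherwise it is black, and its left neighbors form a set $I$. Delete it together with $I$, and label its outgoing edges. An edge of weight $w$ leading to a gray vertex contributes a factor $w$, and that vertex becomes a free end $w^-$. An edge leading to a white vertex is accounted for by $w$ times one of the values with $a=0$. The remaining $l-1$ ordered vertices are shuffled freely among the components, so the numbers $F$ multiply. The outgoing weights sum to $\mu_I-k$. Summing over the genus $0$ components whose only end is a new one produces the factor $x^ke^U=R$.
\end{proof}

\subsection{Rational curves with one end}
Let $D=x\,\partial_x$, $X=k^2x^k$, and $r=k^2R/4$. Let $r_j=\xi^j[x^j]\,r$.

\begin{proposition}\label{prop:curve}
The series $U$ and $r$ are parametrized near $z=0$ by
\begin{equation}\label{eq:curve}
X=\frac{4z^2}{\cos^2z}\,e^{-2z\tan z},\qquad U=2z\tan z,\qquad r=\frac{z^2}{\cos^2z}.
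\end{equation}
The numbers $r_j$ are positive if $j\ge1$ is a multiple of $k$, and zero otherwise. They satisfy
\begin{equation}\label{eq:tail}
\sum_jr_j=1,\qquad r_j=\frac{k\theta}{\sqrt{2\pi}}\,j^{-3/2}\big(1+O(1/j)\big)\quad\text{for }k\mid j.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:disc}
(2m/k-1)F_0(m^+)=R_m,\qquad F_0(m^-)=\tfrac k2F_0(m^+).
\end{equation}
Hence $(\frac2kD-1)U=\frac k2DR=\frac k2R(k+DU)$. That is,
\begin{equation}\label{eq:ode}
(1-r)\,X\partial_XU=r+U/2,\qquad r=Xe^U/4.
\end{equation}
For $k=1$ this is the differential equation of \cite{FM}. It has a unique power series solution with $U(0)=0$. For the functions \eqref{eq:curve} we compute $\partial_z\log X=2(1-r)/z$, so that
\begin{equation}\label{eq:D}
D=\frac{kz}{2(1-r)}\,\partial_z.
\end{equation}
Equation \eqref{eq:ode} follows at once.

On $(0,\omega)$ we have $\partial_zX>0$. At $z=\omega$ we have $r=1$ and $X=X_c:=k^2\xi^k$. By Pringsheim's theorem, the series $U$ and $r$, which have positive coefficients in $X$, converge on $|X|\le X_c$. At every point of this disc other than $X_c$ we have $|r|<1$. So \eqref{eq:ode} is regular at the other boundary points, and $U$ continues analytically across them.

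Near $X_c$, the parameter $z$ is an analytic function of $\sqrt{1-X/X_c}$, and
\begin{equation}\label{eq:local}
\omega-z\sim\frac{\omega\sqrt{1-X/X_c}}{\sqrt{2(1+\sin\omega)}},\qquad 1-r\sim\sqrt{2(1+\sin\omega)}\,\sqrt{1-X/X_c}.
\end{equation}
Singularity analysis \cite[Chapter VI]{FS} now gives \eqref{eq:tail}.
\end{proof}

\subsection{The normalized recursion}
From now on $\chi\ge0$, and we consider only lists $\pp$ with $d\equiv b \pmod k$. We identify signs with $\pm1$. Put
\[
f(\pp)=\xi^d\,(2/k)^{\#\{i:\,\sigma_i=-\}}F_g(\pp;\qq).
\]
Multiply \eqref{eq:rec} by $k/2$. Move to the left the first sum and the terms with $|I|=h=1$. We obtain
\begin{equation}\label{eq:LfS}
Lf=S,\qquad L=c_0+\sum_{i=1}^n\cL_i.
\end{equation}
Here $c_0=kl/2-d$ is bounded, and $\cL_i$ acts on the end $p_i$ by
\begin{align*}
\cL\phi(m^+)&=m\phi(m^+)-\sum_{j<m}r_j\,(m-j)\,\phi((m-j)^-),\\
\cL\phi(m^-)&=m\phi(m^-)-m\phi(m^+).
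\end{align*}
The source is
\begin{equation}\label{eq:S}
S=\sum_{(|I|,h)\ne(1,1)}\frac{(k/2)^{h-1}}{h!}\sum_{j+w_1+\dots+w_h=\mu_I}r_j\,w_1\cdots w_h\sum_\pi\prod_vf(v).
\end{equation}

\section{Half-order derivatives and a maximum principle}\label{sec:half}

Implied constants may depend on $k$, $g$, $n$, and $\qq$, but never on $\pp$.

\subsection{The maximum principle}
Order the lists $\pp$ first by $d$, and then by the number of free ends. Then $L\phi(\pp)$ equals $(d+c_0)\phi(\pp)$ minus a non-negative combination of earlier values of $\phi$. Induction gives the following lemma, for any bounded function $c_0$.

\begin{lemma}\label{lem:max}
Suppose that $d+c_0>0$ and $L\phi\ge0$ on some set of lists, and that $\phi\ge0$ outside this set. Then $\phi\ge0$ everywhere.
\end{lemma}

\subsection{Half-order derivatives}
Let $\phi$ be a function on $(0,\infty)$, extended by zero. Put $\Delta(y)=m\phi(m)-(m-y)\phi(m-y)$, and
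\[
\cR\phi(m)=\sum_jr_j\Delta(j),\qquad \cJ\phi(m)=\frac1{\sqrt{2\pi}}\int_0^\infty\Delta(y)\,y^{-3/2}\,dy.
\]
Since $\sum r_j=1$, we have
\begin{equation}\label{eq:split}
\cL_i=\mu_i(1-\tau_i)+\frac{1+\sigma_i}2\,\cR_i\tau_i.
\end{equation}
The function $\cJ\phi$ is $\sqrt2$ times the Riemann-Liouville derivative of order $1/2$ of $m\phi(m)$. Thus, for $s>-2$,
\[
\cJ m^s=\Lambda_s\,m^{s+1/2},\qquad \Lambda_s=\sqrt2\,\frac{\Gamma(s+2)}{\Gamma(s+3/2)}.
\]
The constant $\Lambda_s$ has the sign of $s+3/2$.

\begin{lemma}\label{lem:riemann}
Fix $s$ with $-2<s\le-3/2$. Let $m$ be a positive integer, and suppose that $|\phi(y)|+y|\phi'(y)|\le K(y/m)^s$ on $(0,m]$. Then
\[
\cJ\phi(m)=O(K\sqrt m),\qquad \cR\phi(m)=\theta\cJ\phi(m)+O(Km^{-s-3/2}).
\]
\end{lemma}

\begin{proof}
On $[0,m/2]$ we have $\Delta=O(Ky)$ and $\Delta'=O(K)$. On $(m/2,m)$ we have $\Delta=O(Km^{-s}(m-y)^{s+1})$ and $\Delta'=O(Km^{-s}(m-y)^s)$. On $[m,\infty)$ the function $\Delta$ is a constant $O(Km)$. This proves the first bound.

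For the second we may assume that $m$ is large. Replacing $r_j$ by its main term in \eqref{eq:tail} costs $O(K)$, and leaves a Riemann sum of mesh $k$ for $\theta\cJ\phi(m)$. The total variation of $y^{-3/2}\Delta(y)$ on $[k,m-1]$ and on $[m,\infty)$ is $O(Km^{-s-3/2})$. The boundedly many cells near $0$ and $m$ contribute the same order.
\end{proof}

For $s\ge-7/4$ define
\[
u_s(m^\pm)=m^s\exp\Big(\mp\frac{\theta\Lambda_s}{4\sqrt{m+1}}\Big).
\]
We have $u_s(y^-)-y^s=O(y^{s-1/8})$ for all $y>0$, with the corresponding bound on the derivative. So Lemma~\ref{lem:riemann} shows that $\cR$ sends $u_s(\cdot^-)$ to $(\theta\Lambda_s+o(1))m^{s+1/2}$. By \eqref{eq:split}, for both signs,
\begin{equation}\label{eq:us}
\cL u_s=\big(\tfrac12\theta\Lambda_s+o(1)\big)\sqrt m\;u_s\qquad(m\to\infty).
\end{equation}

Put $\delta=3g-3+n+\tilde n$ and $\Phi=d^{\delta}\prod_i\mu_i^{-1/2}$.

\begin{lemma}\label{lem:barrier}
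Let $\chi>0$. There is a constant $K$ such that every function $\phi(\pp)$ satisfies
\[
\limsup_{d\to\infty}\frac{|\phi|}{\Phi}\le K\limsup_{d\to\infty}\frac{|L\phi|}{\sqrt d\,\Phi}.
\]
\end{lemma}

\begin{proof}
Let
\[
\Psi=\sum_iu_{\delta-1/2}(p_i)\prod_{i'\ne i}u_{-1/2}(p_{i'}),\qquad \Psi'=\sum_iu_{\delta-1}(p_i)\prod_{i'\ne i}u_{-1}(p_{i'}).
\]
Then $\Psi\asymp\Phi$ and $0<\Psi'=o(\Phi)$. All the exponents exceed $-3/2$, because $\delta\ge0$. By \eqref{eq:us} there is $K_1$ such that $K_1L\Psi\ge\sqrt d\,\Phi$ and $L\Psi'\ge0$ for large $d$.

Suppose that $|L\phi|\le\eta\sqrt d\,\Phi$ for $d>d_0$, with $d_0$ large. Choose $K_2$ with $|\phi|\le K_2\Psi'$ on the finite set $d\le d_0$. Lemma~\ref{lem:max} gives $|\phi|\le\eta K_1\Psi+K_2\Psi'$ everywhere.
\end{proof}

\subsection{The limit equation}
For real $\mu_i>0$ put
\[
G(\mu)=\prod_{i=1}^n\frac1{\sqrt{2\pi\mu_i}}\int_{\Mbar_{g,n+\tilde n}}\frac1{\prod_{i=1}^n(1-\mu_i\psi_i)}.
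\]
Intersection numbers of $\psi$-classes are positive, so $G\asymp\Phi$. This also holds when $\chi=0$. We write $G_g(\cdots)$ for the same function attached to other genera and sets of ends. For $\chi>0$ define
\begin{align*}
\Jo_{ii'}&=(\mu_i+\mu_{i'})\,G_g(\mu_i+\mu_{i'},\dots),\\
\Cut_i&=\frac12\int_0^{\mu_i}ww'\Big[G_{g-1}(w,w',\dots)+\sum G_{g_1}(w,\dots)\,G_{g_2}(w',\dots)\Big]dw,
\end{align*}
where $w'=\mu_i-w$. The dots stand for the other ends, including those on $E_k$. The inner sum distributes them, and the genus $g=g_1+g_2$, between two factors with $\chi\ge0$. Substituting $w=\mu_iy$ and using $G\asymp\Phi$ gives
\begin{equation}\label{eq:bounds}
\cJ_iG,\ \Cut_i=O(\sqrt{\mu_i}\,\Phi),\qquad \Jo_{ii'}=O\big(\sqrt{\min(\mu_i,\mu_{i'})}\,\Phi\big).
\end{equation}
Each $G$ has bounded logarithmic derivatives. So \eqref{eq:bounds} remains true after applying any $\mu_j\partial_{\mu_j}$.

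The following identity is known \cite{KL,CLL}. We recall its derivation in our normalization.

\begin{lemma}\label{lem:limit}
If $\chi>0$, then $\sum_i\cJ_iG=\sum_i\Cut_i+\sum_{i<i'}\Jo_{ii'}$.
\end{lemma}

\begin{proof}
First let $\tilde n=0$, and put $\bar H=e^{-d}H_g(\mu)/(d+\chi)!$. In the cut-and-join equation \cite{GJ}, move to the left the terms with a factor of genus $0$ and one pole. The left side becomes $(\chi+\sum\cR_i)\bar H$, with $\cR$ formed from $r_j=j^{j-1}e^{-j}/j!$. These numbers satisfy \eqref{eq:tail} with $k=\theta=1$. The right side is $\sum\Cut_i+\sum\Jo_{ii'}$, with $\bar H$ in place of $G$ and sums in place of integrals.

Replace $\mu$ by $t\mu$ and let $t\to\infty$. By \eqref{eq:elsv}, Stirling's formula, and Lemma~\ref{lem:riemann}, the leading terms give the identity for integer $\mu$. Homogeneity and continuity extend it to real $\mu$.

For $\tilde n>0$, take the identity in $n+\tilde n$ variables. Multiply it by $\sqrt{2\pi\mu_j}$ for each $j>n$, and let these $\mu_j$ tend to $0$. The terms indexed by such a $j$ vanish by \eqref{eq:bounds}. The others converge by dominated convergence.
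\end{proof}

\section{Rational curves with two ends}\label{sec:two}

\subsection{One weight fixed}
Let $p$ be an end of weight $\mu$, on either section. Put $\phi^p=(\phi^p_+,\phi^p_-)$, where $\phi^p_\pm=\sum_mF_0(m^\pm,p)x^m$ and the end $m^\pm$ lies on $B_k$. Define
\[
\cK\phi=\big(\tfrac2kD\phi_+-R\,D\phi_-,\ \ \tfrac2kD\phi_-+\phi_--D\phi_+\big).
\]
Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:K}
(\cK+c)\phi^p=Z^p.
\end{equation}
The constant $c$ is $2\mu/k-1$ on $B_k$ and $-2\mu/k-1$ on $E_k$, increased by $1$ if $p$ is free. On $E_k$ we have $Z^p=0$. On $B_k$,
\[
Z^{\mu^-}=\mu\,\phi^{\mu^+},\qquad Z^{\mu^+}=\sum_{w<\mu}wR_{\mu-w}\,\phi^{w^-}+\Big(\sum_{j>\mu}R_jx^{j-\mu},\,0\Big).
\]
The matrix multiplying $D\phi$ in $\cK$ has determinant $4(1-r)/k^2$. By \eqref{eq:D}, an equation $(\cK+c)\phi=Z$ therefore takes the form
\begin{equation}\label{eq:zform}
z\,\partial_z\phi=\frac k2\begin{pmatrix}2/k&R\\1&2/k\end{pmatrix}\big(Z-c\phi-(0,\phi_-)\big).
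\end{equation}
The factor $1-r$ has cancelled, so the coefficients are regular at $z=\omega$.

\begin{lemma}\label{lem:fixed}
For each end $p$ there is $K_p>0$ such that $f(m^\pm,p)\sim K_p\,m^{-3/2}$ as $m\to\infty$, for both signs.
\end{lemma}

\begin{proof}
Each $\phi^p$ is a power of $x$ times a series in $X$. The linear system \eqref{eq:K} has a singularity of the first kind at $0$, so this series converges near $0$. The system is regular at all other points of $|X|\le X_c$ except $X_c$. By \eqref{eq:zform} and induction on $p$, the solution is analytic in $z$ at $\omega$. Singularity analysis gives
\[
f(m^\pm,p)=\big(K_\pm+O(1/m)\big)m^{-3/2}.
\]
The second component of \eqref{eq:K} shows that $K_+=K_-$.

It remains to prove that $K_\pm>0$. By Lemma~\ref{lem:rec}, there is $m_0$ such that $f(m^\pm,p)>0$ for all $m\ge m_0$ in the relevant class modulo $k$. Also, $(\cL_1+K)f\ge0$ for some constant $K$. Let $u$ equal $u_{-7/4}$ for $m\ge m_0$, and $0$ for smaller $m$. This truncation changes $\cL u_{-7/4}$ by $O(m^{-3/2})$. Since $\Lambda_{-7/4}<0$, equation \eqref{eq:us} gives $(\cL+K)u<0$ for large $m$. By Lemma~\ref{lem:max}, $f\ge\eta u$ for some $\eta>0$. So $f$ is not $O(m^{-5/2})$.
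\end{proof}

We can now define the factors in Theorem~\ref{th:main}. For $p=\mu^\sigma$ on $B_k$ and $q$ on $E_k$, put $\rho(p)=2\pi\sqrt\mu\,K_p$ and
\[
A(p)=\Big(\frac k2\Big)^{(1-\sigma)/2}\frac{\rho(p)\,\xi^{-\mu}}{\sqrt{2\pi\mu}},\qquad \widetilde A(q)=\sqrt{2\pi}\,K_q.
\]

\subsection{Both weights large}

\begin{lemma}\label{lem:both}
For $(g,n,\tilde n)=(0,2,0)$ we have $f=G\cdot\big(1+O(\min(\mu_1,\mu_2)^{-1/2})\big)$. Consequently $\rho(\mu^\pm)=1+O(\mu^{-1/2})$.
\end{lemma}

\begin{proof}
Put $Q_s=(\mu_1\mu_2)^sd^{-s-3/2}$. Then $Q_s\asymp d^{-3/2}\min(\mu_1,\mu_2)^s$ and $G=Q_{-1/2}/2\pi$. Expanding in powers of $\mu_1/\mu_2$ and continuing analytically gives $\cJ_1Q_s=\Lambda_sQ_{s+1/2}$. By Lemma~\ref{lem:riemann} and symmetry,
\begin{equation}\label{eq:Q}
\cR_iQ_s=\theta\Lambda_sQ_{s+1/2}+O(Q_s)\qquad(s=-\tfrac12,\,-1).
\end{equation}

Let $\phi$ be $Q_0/\mu_i$ or $Q_0/d$, with $t=-1$; or let $\phi$ be $Q_{-1/2}/\mu_i$, with $t=-3/2$. Then $\phi=O(Q_t)$. We claim that
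\begin{equation}\label{eq:corr}
\cR_1\phi,\ \cR_2\phi=O(Q_{t+1/2}).
\end{equation}
By symmetry it suffices to treat $\cR_1$. Write $\phi=\mu_2^t\mu_1^{-3/2}\beta(\mu_1/\mu_2)$. In each case $\beta(y)=y^s(1+y)^{-s'}$, with $s\ge0$ and $s'-s\in\{0,1\}$. If $\mu_1\le\mu_2$, Lemma~\ref{lem:riemann} applies with $K=O(Q_t)$ and proves the claim.

If $\mu_1>\mu_2$, the same lemma reduces the claim to a bound on $\cJ_1\phi$. Since $\Lambda_{-3/2}=0$, we may replace $\beta$ by $\beta-\beta(\infty)$. This function and $y\beta'(y)$ are $O(\min(1,1/y))$. Splitting the integral at $\mu_1/2$ gives
\[
\cJ_1\phi=O(\mu_2^{t+1}\mu_1^{-2})+O(\mu_2^{t+1/2}\mu_1^{-3/2})=O(Q_{t+1/2}).
\]

Now let $S_0=2\theta Q_0/\sqrt{2\pi}$. By \eqref{eq:S} and \eqref{eq:tail}, $S=\frac14(1+\sigma_1)(1+\sigma_2)S_0+O(d^{-5/2})$. Put
\[
Y=G+\frac{S_0}{16}\Big(\frac{\sigma_1}{\mu_1}+\frac{\sigma_2}{\mu_2}\Big)+\frac{S_0\,\sigma_1\sigma_2}{8d},\qquad
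V=Q_{-1}+\frac{\theta\Lambda_{-1}}4\,Q_{-1/2}\sum_{i=1}^2\frac{1-\sigma_i}{\mu_i}.
\]
Then $V\asymp Q_{-1}$ and $\theta\cJ_iG=S_0/4$. Equations \eqref{eq:split}, \eqref{eq:Q}, and \eqref{eq:corr} give
\[
LY=S+O(Q_{-1/2}),\qquad LV=\theta\Lambda_{-1}Q_{-1/2}+O(Q_{-1}).
\]
So for large $M$ and $K$ we have $|L(f-Y)|\le K\,LV$ on the set $\min(\mu_1,\mu_2)>M$. Outside this set, $|f-Y|\le KV$ by Lemma~\ref{lem:fixed}, after increasing $K$. Lemma~\ref{lem:max} gives $|f-Y|\le KV$ everywhere, and hence $f-G=O(Q_{-1})$. The statement about $\rho$ follows by letting $\mu_1\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:noexact}}\label{sec:proof}

\subsection{Proof of Theorem \ref{th:main}}
The asymptotics of $A(m^\pm)$ follow from Lemma~\ref{lem:both}. The case $\chi=-1$ follows from \eqref{eq:disc} and \eqref{eq:tail}. For $\chi\ge0$ the theorem says that
\begin{equation}\label{eq:goal}
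f=(1+o(1))\,C\varrho\,G,\qquad C=\frac{k^g}{(2\theta)^\chi}\prod_j\widetilde A(q_j),\qquad \varrho=\prod_i\rho(p_i).
\end{equation}
For $\chi=0$ this follows from Lemmas~\ref{lem:fixed} and \ref{lem:both}. We assume $\chi>0$ and argue by induction on $\chi$. Note that $\varrho\asymp1$.

\medskip
\noindent\emph{Step 1: the size of the source.}
Every term of \eqref{eq:S} has $|I|+h\ge3$. Its blocks satisfy
\[
\sum_v\chi_v=\chi+2-|I|-h,\qquad \sum_v\delta_v=\delta+3-|I|-2h.
\]
Thus $0\le\chi_v<\chi$, and the induction hypothesis gives $f(v)=O(\Phi_v)$.

A term with $h=0$ is $O(r_d)=O(\Phi)$, since it requires $g=\tilde n=0$ and $n\ge3$. Let $h\ge1$, and suppose that $\kappa$ blocks have $\chi_v=0$. For each of them, bound $d_v^{-1}$ by $w^{-1}$, where $w$ is one of its new weights. For the other blocks, use $d_v^{\delta_v}\le d^{\delta_v}$. Summing over the $w$'s and over $j$ bounds the term by a constant times
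\begin{equation}\label{eq:termbound}
\Phi\cdot\prod_{i\in I}\mu_i^{1/2}\cdot\mu_I^{3h/2-1-\kappa}\,d^{\,3-|I|-2h+\kappa}.
\end{equation}
Since $\kappa\le h$, this is at most $\Phi\,d^{\,2-(|I|+h)/2}$. So the terms with $|I|+h\ge4$ are $O(\Phi)$.

There remain the \emph{cut terms}, with $(|I|,h)=(1,2)$, and the \emph{join terms}, with $(|I|,h)=(2,1)$. By \eqref{eq:termbound} they are $O(\min_{i\in I}\sqrt{\mu_i}\;\Phi)$.

\medskip
\noindent\emph{Step 2: the limit of the source.}
We claim that $S=C\varrho\,\Sigma+o(\sqrt d\,\Phi)$, where
\[
\Sigma=\theta\sum_i\frac{1+\sigma_i}2\Cut_i+2\theta\sum_{i<i'}\frac{1+\sigma_i}2\cdot\frac{1+\sigma_{i'}}2\Jo_{ii'}.
\]
If $\mu_i\le M$ for some $i\in I$, then the term of $S$ and the corresponding term of $\Sigma$ are both $O(\sqrt M\,\Phi)$. So we may assume that $\mu_i\to\infty$ for all $i\in I$, and hence $\rho(p_i)\to1$.

Discard the summands in which $j>\sqrt{\mu_I}$, or some new weight is less than $\eta\mu_I$. Their total is $O(\sqrt\eta+\mu_I^{-1/4})$ times \eqref{eq:termbound}. In the remaining summands, \eqref{eq:goal} applies uniformly to every block, and $\rho\to1$ on the new ends. The functions $G$ have bounded logarithmic derivatives. Hence, up to a factor $1+o(1)$, we may ignore the shift by $j$, use $\sum r_j=1$, and replace the sum over $w_1$ by an integral. We then let $\eta\to0$.

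The constants are as follows. In a join term, the block has constant $2\theta C$. In a cut term with one block, the block has constant $2\theta C/k$, and every value of $w_1$ contributes. In a cut term with two blocks, the product of the constants is $2\theta C$, but $w_1$ is confined to one class modulo $k$, which gives a factor $1/k$. After multiplying by the factor $k/2$ of \eqref{eq:S}, both kinds of cut terms have constant $\theta C$. This proves the claim.

\medskip
\noindent\emph{Step 3: an approximate solution.}
By \eqref{eq:split} and Lemma~\ref{lem:riemann},
\[
LG=\theta\sum_i\frac{1+\sigma_i}2\cJ_iG+O(\Phi).
\]
Subtract this from $\Sigma$, and expand in the products $\sigma_I=\prod_{i\in I}\sigma_i$. The term with $I=\emptyset$ vanishes by Lemma~\ref{lem:limit}. Therefore
\[
\Sigma-LG=\sum_{1\le|I|\le2}\sigma_IE_I+O(\Phi),
\]
where
\[
E_{\{i\}}=\frac\theta2\Big(\Cut_i+\sum_{i'\ne i}\Jo_{ii'}-\cJ_iG\Big),\qquad E_{\{i,i'\}}=\frac\theta2\Jo_{ii'}.
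\]
By \eqref{eq:bounds}, the functions $E_I$ and $\mu_j\partial_{\mu_j}E_I$ are $O(\sqrt{\mu_I}\,\Phi)$. Fix a large $M$ and put
\[
Y=G+\sum_I\frac{\sigma_IE_I}{2\mu_I+M}.
\]
The correction $Y-G$ is $O(M^{-1/2}\Phi)$, and so are its images under the $\mu_j\partial_{\mu_j}$. By Lemma~\ref{lem:riemann}, the operators $\cR_i\tau_i$ send it to $O(M^{-1/2}\sqrt d\,\Phi)$. The operator $\sum\mu_i(1-\tau_i)$ multiplies $\sigma_I$ by $2\mu_I$, and $ME_I/(2\mu_I+M)=O(\sqrt M\,\Phi)$. Hence
\[
LY=\Sigma+O(M^{-1/2}\sqrt d\,\Phi)+O(\sqrt M\,\Phi).
\]

Let $\varrho_M$ be the product of the $\rho(p_i)$ over the ends with $\mu_i\le M$. Then
\[
L(\varrho_MY)=\varrho_M\,LY+O_M(\Phi).
\]
Indeed, if $\mu_i\le M$, every term of $\cL_i$ is $O_M(\Phi)$. If $\mu_i>M$, the discrepancy comes only from jumps to a weight $w\le M$. Such a jump has coefficient $O_M(\mu_i^{-3/2})$, and it multiplies $\Phi$ by at most $\sqrt{\mu_i}$.

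\medskip
\noindent\emph{Step 4: conclusion.}
Let $\eta_M=M^{-1/2}+\sup_{m>M}|\rho(m^\pm)-1|$, which tends to $0$ as $M\to\infty$. Steps 2 and 3 give
\[
\limsup_{d\to\infty}\frac{|L(f-C\varrho_MY)|}{\sqrt d\,\Phi}=O(\eta_M).
\]
By Lemma~\ref{lem:barrier}, $\limsup|f-C\varrho_MY|/\Phi=O(\eta_M)$. Also $\varrho_MY-\varrho G=O(\eta_M\Phi)$. Since $\varrho G\asymp\Phi$ and $M$ is arbitrary, \eqref{eq:goal} follows. \qed

\subsection{Proof of Theorem \ref{th:noexact}}
Let $k=1$. We first solve \eqref{eq:K} exactly. Put
\[
v_0=(1,0),\qquad v_{2\mu-1}=\phi^{\mu^+}-(0,\,x^{-\mu}/\mu),\qquad v_{2\mu}=\phi^{\mu^-}-(x^{-\mu}/\mu,\,0).
\]
These Laurent series are linearly independent. Substituting them in \eqref{eq:K} gives $\cK v_0=0$ and
\[
(\cK+2\mu-1)v_{2\mu-1}=\sum_{w<\mu}wR_{\mu-w}v_{2w}-R_\mu v_0,\qquad (\cK+2\mu)v_{2\mu}=\mu\,v_{2\mu-1}.
\]
So $\cK$ is triangular in this basis, with distinct eigenvalues. Each $v_c$ is therefore a combination of eigenvectors $y_0=v_0,y_1,\dots,y_c$, where $(\cK+c)y_c=0$, and $y_c$ occurs with a non-zero coefficient.

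For $c\ge1$, equation \eqref{eq:zform} shows that
\begin{equation}\label{eq:legendre}
y_c=\big(-\tfrac2c\,z^{-c}\gamma_c',\ z^{-c-1}\gamma_c\big),\qquad \gamma_c''=\frac{c(c+1)}{\cos^2z}\,\gamma_c.
\end{equation}
This is Legendre's equation in the variable $iT$, where $T=\tan z$. Since $y_c$ is even in $z$, the function $\gamma_c$ has the parity of $c+1$. So it is the Legendre function of the second kind. After scaling,
\[
\gamma_c=z\,P_c(T)+\widetilde P_{c-1}(T),
\]
where $P_c$ and $\widetilde P_{c-1}$ are monic polynomials of degrees $c$ and $c-1$.

Let $\mathcal Z$ be the set of zeros of $\cos^2z-z^2$. It is infinite, because an even entire function of order $1$ with finitely many zeros is a polynomial. At these zeros $r=1$. They are simple, since $r'=0$ would give $zT=-1$, and then $r=z^2+1\ne1$. For $\zeta\in\mathcal Z$, the points $(\zeta,\tan\zeta)$ lie on the irreducible curve
\[
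\mathcal C:\quad z^2(1+T^2)=1.
\]

The derivative $\partial_z(y_c)_-=z^{-c-2}\big(z\gamma_c'-(c+1)\gamma_c\big)$ is a rational function of $z$ and $T$. On the branch of $\mathcal C$ where $z\to0$ and $T\sim1/z$, we have $\gamma_c\sim2z^{1-c}$ and $z\gamma_c'\sim2c\,z^{1-c}$. So this rational function has a pole of order exactly $2c+1$ there. The same is then true of $\partial_z(v_c)_-$. A non-zero rational function on $\mathcal C$ has finitely many zeros, so we conclude:
\begin{itemize}
\item[$(*)$] a non-trivial linear combination of the functions $\partial_z(v_c)_-$, with $c\ge1$, vanishes at only finitely many points of $\mathcal Z$.
\end{itemize}

Now let $p,p'$ be two ends, and let $v,\tilde v$ be the corresponding series among the $v_c$. Put $\Pi_\pm^{p,p'}=\sum_mF_0(m^\pm,p,p')x^m$. Lemma~\ref{lem:rec} gives, for some constant $c$,
\[
(\cK+c)\Pi^{p,p'}=(R\cdot Dv_-\cdot D\tilde v_-,\ 0)+Z.
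\]
Here $Z$ is a finite linear combination of Laurent monomials in $x$, of series $\phi^{p''}$, and of series $\Pi$ for earlier pairs of ends. To see the first term, take $I$ to contain the end $m^+$. Then $p$ either lies in $I$ and contributes $x^{-\mu}$, or forms a block with one new end and contributes $D\phi^p_-$. These two options add up to $Dv_-$. The same holds for $p'$.

Let $\Omega$ be the $z$-plane minus the two real rays $|z|\ge\pi/2$. It contains $\mathcal Z$. The functions $x^{\pm1}$, $R$, and $v_c$ are holomorphic on $\Omega\setminus\{0\}$. For each $\zeta\in\mathcal Z$, choose a path in $\Omega\setminus\{0\}$ from a point near $0$ to $\zeta$. Let it avoid the rest of $\mathcal Z$ and end in a line segment. By \eqref{eq:zform}, all the series $\Pi$ continue along this path up to $\zeta$.

By \eqref{eq:D}, the function $R\cdot Dv_-\cdot D\tilde v_-$ has at most a double pole at $\zeta$. By induction on the pair $(p,p')$, we have $Z=O(1/|z-\zeta|)$. Variation of constants in \eqref{eq:zform} then gives
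\[
\lim_{z\to\zeta}\,(z-\zeta)\,\Pi^{p,p'}_\pm=K_{\zeta,\pm}\cdot\partial_zv_-(\zeta)\cdot\partial_z\tilde v_-(\zeta).
\]
The constants $K_{\zeta,\pm}$ do not depend on $p,p'$. They are non-zero, because both entries in the first column of the matrix in \eqref{eq:zform} are non-zero.

Take $p'=p_3$. A linear relation among the columns of the matrix in Theorem~\ref{th:noexact} is a relation among the series $\Pi^{p,p_3}_{\sigma_1}$, for $p=\mu_2^{\sigma_2}$. It persists under analytic continuation. So the corresponding combination of the $\partial_zv_-$, multiplied by $\partial_z\tilde v_-$, vanishes on all of $\mathcal Z$. By $(*)$, the relation is trivial. \qed

\section{Example}\label{sec:example}

We take $k=1$ and $\qq=\emptyset$, so that $\xi=1.0398\ldots$ and $\theta=1.2936\ldots$.

The number $N_g(d^-)$ counts affine plane curves of degree $d$ and genus $g$, with one place at infinity, through $2d+g$ generic points. Since $\int_{\Mbar_{g,1}}\psi_1^{3g-2}=1/(24^gg!)$, Theorem~\ref{th:main} gives
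\[
N_g(d^-)\sim(2d+g)!\;\frac{(2\theta)^{1-2g}}{2\sqrt{2\pi}\;24^g\,g!}\;\xi^{-d}\,d^{\,3g-5/2}.
\]

In genus $0$, Proposition~\ref{prop:curve} also solves the recursion of \cite[Theorem 4.9]{FM} in closed form. The functions $w_\pm=z\tan z\pm iz$ satisfy
\[
w_++w_-=U,\qquad w_\pm=\pm\tfrac i2\sqrt x\;e^{w_\mp}.
\]
These are the equations for rooted bicolored trees. The complete bipartite graph $K_{j,j'}$ has $j^{j'-1}(j')^{j-1}$ spanning trees, so
\[
N_0(d^-)=d\,N_0(d^+)=\frac2{4^d}\sum_{j=1}^{2d-1}(-1)^{d-j}\binom{2d}j\,j^{2d-j-1}(2d-j)^{j-1}.
\]
The first values of $N_0(d^-)$ are $1,2,21,552$.

The factors $A(p)$ are explicit as well. Let $v$ be the series $v_c$ attached to $p$. It is the unique combination of $y_0,\dots,y_c$ with the principal part prescribed in its definition and with no constant term in $x$. Since $\partial_zx$ vanishes at $\omega$, singularity analysis with \eqref{eq:local} gives
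\[
A(p)=\frac\omega\theta\,\partial_zv_-(\omega).
\]
For $p=1^+$ we find $v_-=-(1+z\tan z)/4z^2$, and so $A(1^+)=\theta/4\omega^2=0.5920\ldots$. The table compares some exact values with the main term of Theorem~\ref{th:main}. In the first three columns we use $\xi^{-m}/\sqrt{2\pi m}$ for $A(m^+)$.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\pp&(3^+)&(4^+)&(5^+)&(1^+,1^+)&(1^+,1^+,1^+)\\
\hline
N_0(\pp)&7&138&5477&1&10\\
\hline
\text{main term}&7.07&139.1&5511&1.05&9.63\\
\hline
\end{array}
\]

\section{Concluding remarks}\label{sec:conclusion}

\begin{itemize}
\item Theorem~\ref{th:main} is asymptotic, and we prove no rate of convergence. Theorem~\ref{th:noexact} excludes exact formulas of finite rank for $N_g/l!$. It does not exclude formulas on other moduli spaces, or formulas of infinite rank. Its proof suggests that the latter should involve all the complex solutions of $\cos z=\pm z$.

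\item We keep the number of ends and their weights on $E_k$ fixed, and we exclude $k=0$. When the number of ends grows, the curve \eqref{eq:curve} must be deformed. It would be interesting to follow this deformation as far as the transverse case of \cite{GTX}.

\item We found \eqref{eq:curve} by applying the hodograph method to the dispersionless Toda equation, of which \eqref{eq:ode} is a self-similar reduction. The Hamiltonian description of these genus $0$ counts goes back to symplectic field theory \cite{EGH}. The same method may give explicit constants for other surfaces relative to a rational curve.
\end{itemize}

\end{document}
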